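\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\Map}{\mathfrak{M}}
\newcommand{\dgr}{d_{\mathrm{gr}}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Bub}{\mathcal{B}}

\title{Random bipartite planar maps are always subdiffusive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sample a planar map uniformly among those with a given list of even face degrees. We prove that in $n$ steps the simple random walk travels a distance at most of order $n^{1/3}$, with a tail bound that does not depend on the list. In particular every critical infinite Boltzmann map is subdiffusive, which answers a question of Curien and Marzouk. The exponent $1/3$ is attained by some critical weights. The proof combines an exact reflection principle on looptrees with a supersolution that works for all offspring distributions at once.
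\end{abstract}

\section{Introduction}

A random walker is expected to be slower on a random planar map than on $\Z^2$. This has been confirmed one model at a time, each time from precise information on the large scale geometry, such as a volume exponent, a scaling limit for the peeling process or a coupling with Liouville quantum gravity. Curien \& Marzouk~\cite{CM} bounded the displacement exponent of stable Boltzmann maps by $1/3$, and asked whether their bound holds for all critical Boltzmann maps~\cite[Remark~1]{CM}. We show that it holds for every choice of even face degrees, without logarithmic correction and with a universal constant.

\paragraph{Maps with prescribed face degrees.}
Let $\mathbf d=(d_k)_{k\ge1}$ be a finitely supported sequence of non-negative integers, not all zero. Let $\Map_{\mathbf d}$ be uniformly distributed among the rooted planar maps with $d_k$ faces of degree $2k$ for every $k$, and no other face. These maps are bipartite and have $N=\sum_k kd_k$ edges. We write $\dgr$ for the graph distance and $(X_t)_{t\ge0}$ for the simple random walk started at the origin of the root edge. All probabilities are averaged over the map and the walk.

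\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that for every degree sequence $\mathbf d$, every $n\ge1$ and every $K\ge1$, the walk on $\Map_{\mathbf d}$ satisfies
\begin{equation}\label{eq:main}
\P\Big(\max_{t\le n}\dgr(X_0,X_t)\ge Kn^{1/3}\Big)\le \frac{C}{\sqrt K}.
\end{equation}
\end{thm}

Nothing is assumed on $\mathbf d$. The degrees may live on many unrelated scales, and the map need not have a volume exponent. With a single face, $\Map_{\mathbf d}$ is a uniform plane tree, and $n^{1/3}$ is the classical order of displacement on large critical trees~\cite{Kes86}. By averaging, \eqref{eq:main} holds for any random bipartite map which is uniform given its face degrees, and for any local limit of such maps.

\paragraph{Infinite Boltzmann maps.}
Let $\q=(q_k)_{k\ge1}$ be non-negative weights, with $q_k>0$ for some $k\ge2$, and give a finite bipartite map the weight $\prod_f q_{\deg(f)/2}$. When $\q$ is admissible and critical, these maps conditioned to be large converge locally to an infinite map $\Map_\infty$, see~\cite{BS14,Ste18,Cur23}. We denote its root face by $f_{\mathrm r}$.

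\begin{thm}\label{thm:boltz}
For every critical weight sequence, the walk on $\Map_\infty$ satisfies~\eqref{eq:main}, and almost surely $\max_{t\le n}\dgr(X_0,X_t)=o(n^{1/3}\log^3n)$. If moreover $\P(\deg f_{\mathrm r}>k)=k^{-o(1)}$ as $k\to\infty$, then in probability
\[
\frac{\log\max_{t\le n}\dgr(X_0,X_t)}{\log n}\xrightarrow[n\to\infty]{}\frac13 .
\]
\end{thm}

Weights satisfying the last condition exist (Section~\ref{sec:boltz}), so $1/3$ is the best universal exponent for Boltzmann maps as well.

We also give a short separate argument for the walk $X^\dag$ on the dual map, with its graph distance $\dgr^\dag$. Here we take the stable weights of~\cite{CM}: $\q$ has type $a\in(3/2,5/2)$ when $\P(\deg f_{\mathrm r}\ge k)\sim ck^{3/2-a}$, and type $5/2$ when $\deg f_{\mathrm r}$ has finite mean.

\begin{thm}\label{thm:dual}
Let $\q$ be critical of type $a$. With probability tending to one as $n\to\infty$,
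\[
\max_{t\le n}\dgr^\dag(X_0^\dag,X_t^\dag)\le C_\q\log n\quad\text{if }a<2,
\qquad
\dgr^\dag(X_0^\dag,X_n^\dag)\le 3(n\log n)^{\frac{a-2}{a-1}}\quad\text{if }a>2 .
\]
\end{thm}

The first bound replaces the $\log^2n$ of~\cite[Theorem~2]{CM} by the order predicted there. The second shows, at a fixed time, that the hulls of balls in~\cite[Eq.~(1)]{CM} can be replaced by balls, as was also predicted.

\paragraph{Known results.}
Benjamini \& Curien~\cite{BC13} obtained the bound $1/3$ for the uniform infinite quadrangulation by counting pioneer points. Their method extends to stable maps with $a>2$ and gives $1/(2a-2)$, see~\cite{CM20}. Lee's theorems on unimodular graphs~\cite{Lee21,Lee23} require the volume to grow with a well-defined exponent. For the uniform infinite triangulation the exponent is $1/4$, by Gwynne \& Miller~\cite{GM21} and Gwynne \& Hutchcroft~\cite{GH20}. Recent preprints~\cite{Hol26,OAI26} give invariance principles on tree-weighted and FK--Ising maps. For arbitrary degree sequences, Marzouk~\cite{Mar22} showed that the diameter is of order $(\sum_k k(k-1)d_k)^{1/4}$, but we know of no earlier bound on the walk.

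The closest work is~\cite{CM}, which gives the bound $n^{1/3}\log n$ for weights of type $a\in(3/2,5/2]$. We take from it the idea of measuring heights from a distant point and showing that the edges leading to a region of size $R$ have density $1/R$. There, this density is estimated by peeling, and the proof uses stable limit theorems and the volume growth of balls. These inputs are unavailable for general degrees, and our proof of Theorem~\ref{thm:main} uses none of them.

\paragraph{What is left open?}
We do not determine the exponent for a given type $a\in(3/2,5/2)$, nor prove that it exists. General existence results for growth exponents, such as~\cite{BH26}, concern exactly self-similar models. We also do not treat faces of odd degree, or the duals of maps with general weights.

\paragraph{Organisation.}
Section~\ref{sec:strategy} reduces Theorem~\ref{thm:main} to a statement about the map alone. Section~\ref{sec:trees} translates it in terms of labelled trees. Sections~\ref{sec:subtrees} and~\ref{sec:reflection} contain the two main estimates and complete the proofs of Theorems~\ref{thm:main} and~\ref{thm:boltz}. Section~\ref{sec:dual} proves Theorem~\ref{thm:dual}. Up to the end of Section~\ref{sec:proofprop}, the letters $c$ and $C$ denote positive absolute constants, which may change from line to line.

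\section{Strategy of the proof}\label{sec:strategy}

\subsection{Subdiffusivity from the size of bubbles}

Let $v_*$ be a uniform vertex of $\Map_{\mathbf d}$ and put $H=\dgr(v_*,\cdot)$. The map being bipartite, $H$ changes by exactly one along each edge. Let $x_+$ be the endpoint of the root edge where $H$ is larger. For a vertex $x$ and an integer $h\ge0$, the \emph{bubble} $\Bub_h(x)$ is the connected component of $x$ in the subgraph induced by $\{H\ge H(x)-h\}$. Diameters are measured with the distance of the whole map.

\begin{prop}\label{prop:bubble}
For every $\mathbf d$, every integer $h\ge0$ and every $R\ge1$,
\begin{align}
\P\Big(\max_{\Bub_0(x_+)}H\ge H(x_+)+R\Big)&\le \frac CR,\label{eq:height}\\
\P\big(\diam\Bub_h(x_+)\ge R\big)&\le C\Big(\frac{h+1}{R}\Big)^{2/3}.\label{eq:diam}
\end{align}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix an integer $h\ge1$. We flatten $H$ inside the bubbles of height less than $h$, by setting
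\[
F(x)=H(x)-\min\Big\{i\ge0:\max_{\Bub_i(x)}H\ge H(x)-i+h\Big\}.
\]
The value $i=h$ always qualifies, so $H-h\le F\le H$. Consider an edge $\{x,x'\}$ with $H(x)=H(x')+1$, and note that $\Bub_{i+1}(x)=\Bub_i(x')$ for all $i\ge0$. If $i=0$ does not qualify for $x$, then $F(x)=F(x')$. If it does, then it also qualifies for $x'$, and $F(x)=F(x')+1$.

Moving the root to an independent uniform oriented edge does not change the law of the pointed map. We may therefore assume that, given the pointed map, $X$ is a stationary reversible chain. By~\eqref{eq:height},
\[
\E\big[(F(X_1)-F(X_0))^2\big]\le C/h .
\]
We now use the forward--backward martingale decomposition~\cite{LZ88,NPSS06}. Let $G(x)$ be the mean of $F$ after one step from $x$, and write
\[
F(X_{t+1})-F(X_{t-1})=\big(F(X_{t+1})-G(X_t)\big)-\big(F(X_{t-1})-G(X_t)\big).
\]
The first terms on the right are martingale differences, and the second ones are martingale differences in reversed time. Each has second moment at most $C/h$. Summing over odd $t$ and applying Doob's inequality in both directions gives
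\[
\E\Big[\max_{2j\le n}(F(X_{2j})-F(X_0))^2\Big]\le Cn/h .
\]
So, outside an event of probability $Cn/h^3$, we have $|F(X_t)-F(X_0)|\le h$ for all $t\le n$. In that case
\[
H(X_t)\ge F(X_0)-h\ge H(x_+)-2h-1\qquad(t\le n),
\]
and the walk stays in $\Bub_{2h+1}(x_+)$. By~\eqref{eq:diam},
\[
\P\Big(\max_{t\le n}\dgr(X_0,X_t)\ge R\Big)\le \frac{Cn}{h^3}+C\Big(\frac hR\Big)^{2/3}.
\]
For $R=Kn^{1/3}$ and $h=\lceil K^{1/5}n^{1/3}\rceil$, the right side is at most $C(K^{-3/5}+K^{-8/15})$.
\end{proof}

\subsection{Heuristic for Proposition~\ref{prop:bubble}}

The function $H$ is encoded by labels on a tree. Along the ancestral line of a uniform node, the labels form a centred walk whose variance is comparable to the number of subtrees hanging off the line. A bubble of depth $h$ should thus reach $s$ subtrees with probability about $(h+1)/\sqrt s$. Each subtree has a label range of order $R$ with probability at most about $R^{-2}$. A bubble of size $R$ then needs $s\approx R^2$, which has probability $(h+1)/R$.

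Both steps must hold uniformly in $\mathbf d$. Large faces give the walk heavy-tailed steps, which changes its persistence exponent. However, a bubble can also be cut off inside a face, and this restores the Brownian exponent exactly (Lemma~\ref{lem:reflection}). The subtrees are dependent and their degrees are arbitrary. We only use that, when they are explored in the right order, the next offspring number has conditional mean at most one (Lemma~\ref{lem:subtree}).

\section{Labelled trees}\label{sec:trees}

\subsection{The bijection}

We recall the bijection of Bouttier, Di~Francesco \& Guitter~\cite{BDG04}, composed with that of Janson \& Stef\'ansson~\cite{JS15}; see~\cite[Section~2.1]{Mar22}. We speak of \emph{nodes} in trees and \emph{vertices} in maps.

Let $\mathcal T$ be a uniform plane tree with $d_k$ nodes having $k$ children, for each $k\ge1$. It has $N+1$ nodes, listed as $u_0,\dots,u_N$ in depth-first order. A \emph{$k$-bridge} is a sequence of integers $(b_0,\dots,b_k)$ with $b_0=b_k=0$ and $b_i-b_{i-1}\ge-1$. Each node $v$ with $k\ge1$ children $v1,\dots,vk$ receives an independent uniform $k$-bridge. Labels are defined, up to an additive constant, by $\ell(vi)-\ell(v)=b_i$. They satisfy $\ell(u_{i+1})\ge\ell(u_i)-1$.

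For $0\le i<N$, draw an edge from $u_i$ to the next node with label $\ell(u_i)-1$ in the cyclic order $u_0,\dots,u_{N-1}$, or to an extra vertex $v_*$ if there is none. Then identify each internal node with its last child, and write $[u]$ for the vertex containing $u$. In particular $[u_N]=[u_0]$. Up to the orientation of its root edge, the resulting pointed map has the law of $(\Map_{\mathbf d},v_*)$, and
\[
H([u])=\ell(u)-\min\ell+1 .
\]
We need two standard consequences.

\begin{itemize}
\item[(P1)] If the labels of $u_p,\dots,u_q$ lie in an interval of length $D$, then $\{[u_p],\dots,[u_q]\}$ has diameter at most $2D+2$. Indeed, the chains of edges issued from two of these nodes have merged by the time they go below the smallest of these labels. If the nodes make up the whole tree, the same bound holds after adding $v_*$.

\item[(P2)] The \emph{looptree} is the graph on the vertices other than $v_*$ which has, for each node $v$ with $k\ge1$ children, a cycle through $[v1],\dots,[vk]=[v]$. In it, $[u_i]$ and $[u_{i+1}]$ are equal or adjacent. An edge of the map issued from $u_i$ only passes over nodes with label at least $\ell(u_i)$. Hence $\Bub_h(x)\setminus\{v_*\}$ is contained in the component of $x$ in the looptree restricted to $\{H\ge H(x)-h\}$.
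\end{itemize}

Property (P2) is a form of the cactus bound~\cite{CLM13}.

\subsection{The spine of a uniform node}\label{sec:spine}

The edges of the map correspond to the nodes $u_0,\dots,u_{N-1}$, and the root edge is uniform. At the cost of a factor $2$, it is enough to prove Proposition~\ref{prop:bubble} with $x_+$ replaced by $[U]$, where $U$ is a uniform node. Normalise the labels by
\[
\ell(U)=y:=h+1,
\]
and let $\mathcal C$ be the component of $[U]$ in the looptree restricted to positive labels. By (P2), $\Bub_h([U])\subset\mathcal C\cup\{v_*\}$.

Let $U=U_0,U_1,\dots,U_J$ be the ancestral line of $U$, ending at the root of $\mathcal T$. For $1\le j\le J$, \emph{level $j$} consists of the children of $U_j$, and $k_j$ is their number. Put
\[
Y_j=\ell(U_j),\qquad S_j=\sum_{i=1}^j(k_i-1),\qquad \mathcal K=\sigma(J,k_1,\dots,k_J).
\]
Rotating the children of $U_j$ preserves the law of the marked tree. So, given $\mathcal K$, the ranks of $U_{j-1}$ among the children of $U_j$ and the bridges at the $U_j$ are all independent and uniform. Let $\mathcal G_j$ be generated by $J\wedge j$ and by the sizes, ranks and bridges of the first $J\wedge j$ levels.

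In the bridge of level $j$, replace each increment $x\ge-1$ by $x+1$ up-steps followed by one down-step, and read the result cyclically starting from $U_{j-1}$. We call this the \emph{contour} of level $j$. It is a $\pm1$ path of length $2k_j$ from $0$ to $0$ which ends with a down-step. The children of $U_j$ are the endpoints of its down-steps, and their labels are $Y_{j-1}$ plus the value of the path. We mark the down-step of the last child, whose label is $Y_j$. Given $\mathcal K$, the contours of the different levels are independent and uniform, and so are their marked down-steps.

When $Y_{j-1}\ge1$, the \emph{arc} of level $j$ is the maximal cyclic run of children with positive labels that contains $U_{j-1}$. Let $A_0$ be the sure event. For $j\ge1$, let $A_j$ be the event that $A_{j-1}$ holds, that $J\ge j$, and that the arc of level $j$ contains the last child. Finally, a node of level $j$ other than $U_{j-1}$ is called a \emph{slot} if $A_j$ holds, or if $A_{j-1}$ holds and the node belongs to the arc. Let $\Sigma$ be the number of slots.

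\begin{lem}\label{lem:cluster}
Let $u$ be a node with $[u]\in\mathcal C$. Then either $u=U_j$ for some $j$ such that $A_j$ holds, or $u$ lies in the subtree of $U$, or $u$ lies in the subtree of a slot which belongs to its arc.

Let $I$ consist of the $U_j$ such that $A_j$ holds, together with the subtrees of $U$ and of all slots. Then $I$ is an interval for the depth-first order. It is the whole tree if $v_*\in\Bub_h([U])$.
\end{lem}

\begin{proof}
The looptree is a tree of cycles, and the subtree of a node $v$ is attached to the rest only at $[v]$. If $[U_{j-1}]\in\mathcal C$, then $\mathcal C$ meets the cycle of $U_j$ exactly along the arc. Since $U_j$ is identified with its last child, induction shows that $A_j$ holds exactly when $[U_j]\in\mathcal C$. This proves the first claim.

If $A_J$ holds, then $I$ is the whole tree. This is the case when $v_*\in\Bub_h([U])$, since all labels are then positive. Otherwise, let $j$ be the first level where $A_j$ fails. Its arc misses the last child, so it is a run of consecutive children, and $I$ is the union of their subtrees.
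\end{proof}

\subsection{Estimates on bridges}

\begin{lem}\label{lem:bridge}
Let $\omega$ be uniform among the $\pm1$ paths of length $2k$ from $0$ to $0$ that end with a down-step, or let it be the time reversal of such a path. Let $\tau_z$ be its hitting time of $z$, infinite if there is none. For all integers $z,L\ge1$ and $1\le t\le2k$:
\begin{enumerate}
\item[(i)] $\E[\max_{i\le t}\omega_i^2]\le Ct$ and $\E[\max_{i\le2k}\omega_i^4]\le Ck^2$;
\item[(ii)] $\P(\tau_{-z}>t)\le Cz/\sqrt t$;
\item[(iii)] $\P(\tau_L<\tau_{-z})\le C\,\dfrac zL\,\min\Big(1,\dfrac k{L^2}\Big)$.
\end{enumerate}
\end{lem}

\begin{proof}
Losing a factor $2$, we may drop the condition on the last step. The law of $\omega$ is then invariant under time reversal. Let $\mathsf p_m(x)$ be the probability that the simple random walk is at $x$ at time $m$. The first $k$ steps of $\omega$ have density at most $\max_x\mathsf p_k(x)/\mathsf p_{2k}(0)\le C$ with respect to that walk, and so do the last $k$ steps read backwards. Thus (i) and (ii) follow from the corresponding classical bounds.

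For (iii), suppose first that $k>L^2$. The event requires either $\tau_{-z}>k$, or that $L$ is hit before $-z$ within $k$ steps. Each has probability at most $Cz/L$, by (ii) and by gambler's ruin.

Suppose now that $k\le L^2$. The probabilities $\mathsf p_m(x)$ decrease with $|x|$ within a parity class, so Chebyshev's inequality at $L/2$ gives $\mathsf p_m(L)\le Cm/L^3$. By the Markov property at $\tau_L$,
\[
\P(\tau_L<\tau_{-z})\le \frac zL\cdot\frac{\max_{m\le2k}\mathsf p_m(L)}{\mathsf p_{2k}(0)}\le C\,\frac zL\cdot\frac{k^{3/2}}{L^3}\le C\,\frac zL\cdot\frac k{L^2}.\qedhere
\]
\end{proof}

\section{Label fluctuations via a universal supersolution}\label{sec:subtrees}

For a node $v$, let $\osc(v)$ be the maximum of $|\ell(u)-\ell(v)|$ over the subtree of $v$. The function $z^{-2}$ is the usual barrier for critical branching random walks. The next lemma shows that it works with the same constant for every number of children. Put $\phi(z)=\min(1,\kappa/z^2)$ for $z>0$ and $\phi(z)=1$ for $z\le0$.

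\begin{lem}\label{lem:super}
There is an absolute constant $\kappa$ such that for all $k\ge0$, $z\in\Z$ and $\epsilon=\pm1$, a uniform $k$-bridge satisfies
\[
1-\E\prod_{i=1}^k\big(1-\phi(z+\epsilon b_i)\big)\le k\phi(z).
\]
\end{lem}

\begin{proof}
This is clear if $k\le1$ or $k\phi(z)\ge1$. So assume that $k\ge2$, $z>0$ and $z^2>\kappa k$. Let $\Omega$ be the event $\{\max_i|b_i|\le z/2\}$. By Lemma~\ref{lem:bridge}(i),
\[
\P(\Omega^c)\le Ck^2/z^4\le C/\kappa^2,
\]
which is at most $1/2$ when $\kappa$ is large.

Write $\phi_i=\phi(z+\epsilon b_i)$ and $\eta=\frac49\phi(z)$. On $\Omega$ we have $\phi_i\ge\eta$ for all $i$. The expression $\sum_i\phi_i-1+\prod_i(1-\phi_i)$ is non-decreasing in each $\phi_i\in[0,1]$. Since $k\eta<1$, on $\Omega$ it is at least
\[
k\eta-1+(1-\eta)^k\ge\binom k2\eta^2-\binom k3\eta^3\ge\frac{k^2\eta^2}6 .
\]
Next, $(1+x)^{-2}\le1-2x+8x^2$ for $x\ge-1/2$, and the right side is positive for all real $x$. The increments of the bridge are exchangeable, so $\E b_i=0$. Also $\E b_i^2\le Ck$. Hence
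\[
\E[\phi_i\1_\Omega]\le\phi(z)(1+Ck/z^2).
\]
Putting the three bounds together,
\[
1-\E\prod_{i=1}^k(1-\phi_i)\le k\phi(z)+\frac{k^2}{z^4}\big(C+C\kappa-c\kappa^2\big),
\]
and the bracket is negative for large $\kappa$.
\end{proof}

We now apply this to the subtrees hanging off the spine. The use of exchangeability is in the spirit of the spinal decompositions of~\cite{BM14,Mar22}.

\begin{lem}\label{lem:subtree}
Let $j\ge0$ and $L\ge1$. Let $v$ be either $U$, or the node of a given rank in level $j$, other than $U_{j-1}$. On the $\mathcal G_j$-measurable event that $J\ge j$ and that $v$ exists,
\[
\P(\osc(v)\ge L\mid\mathcal G_j)\le 2\kappa/L^2 .
\]
\end{lem}

\begin{proof}
Exchange the subtrees of $U$ and $v$, together with their bridges, and leave the mark at the position of $U$. This is a measure-preserving involution which does not change the size, rank or bridge of any level. So we may assume that $v=U$.

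Write $U=u_\iota$ and let $\xi_t$ be the number of children of $u_{\iota+t}$, with indices modulo $N+1$. By the cycle lemma, $(\xi_t)$ is a uniform ordering of a fixed multiset, and $\sum_t(\xi_t-1)=-1$. Put
\[
W_t=\sum_{i=1}^t(\xi_{-i}-1)\qquad(0\le t\le N).
\]
For $t\ge1$, the node $u_{\iota-t}$ is an ancestor of $U$ if and only if $W_t=\max_{i\le t}W_i$. For $t\le\iota$ this is the usual description of ancestors by the {\L}ukasiewicz path. For $t>\iota$ we have $W_t<W_\iota$, and $u_{\iota-t}$ comes after $U$, so both conditions fail. The increase of $W$ between two successive weak records is the number of younger siblings at the corresponding level. Therefore the sizes and ranks of the first $j$ levels are determined by reading $\xi_{-1},\xi_{-2},\dots$ up to the $j$th weak record time $t_j$. This is a stopping time, it is finite exactly when $J\ge j$, and $W_{t_j}\ge0$.

Condition on this part of the sequence and on the bridges of the first $j$ levels. Then reveal $\xi_0,\xi_1,\dots$ one at a time, with the corresponding bridges. This explores the subtree of $U$ in depth-first order, and the exploration goes on as long as $\sum_{i<t}(\xi_i-1)\ge0$. During that time, the sum of $\xi-1$ over the unrevealed entries is at most $-1$. The next entry is chosen uniformly among them, so \emph{its conditional mean is less than one}.

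Fix $\epsilon=\pm1$ and set $z_u=L+\epsilon(\ell(u)-\ell(U))$. Call a node pending if its label is known but its children have not been revealed. Let $\Pi_t$ be the product of $1-\phi(z_u)$ over the pending nodes after $t$ steps. When the children of $u$ are revealed, Lemma~\ref{lem:super} shows that the factor $1-\phi(z_u)$ is replaced by a product whose conditional mean is at least
\[
1-\E[\xi_t\mid\text{past}]\,\phi(z_u)\ge1-\phi(z_u).
\]
So $\Pi$ is a bounded submartingale. Stop it when some pending node has $z_u\le0$, in which case $\Pi=0$, or when the exploration ends, in which case $\Pi=1$. The first case has probability at most $1-\Pi_0=\phi(L)\le\kappa/L^2$. Summing over $\epsilon$ completes the proof.
\end{proof}

\section{Bubbles via a reflection principle}\label{sec:reflection}

\subsection{Crossing one level}

The cluster $\mathcal C$ can cross a cycle on either side. The next lemma says that the two sides together behave like a single symmetric walk killed at a barrier. It is a discrete relative of Lupu's formula for the sign clusters of the free field on a metric graph~\cite{Lup16}.

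\begin{lem}\label{lem:reflection}
For each $k\ge1$ there is a symmetric probability measure $\pi_k$ on $\Z$, non-increasing on $\Z_{\ge0}$, with the following properties. Given $\mathcal K$ and the previous levels, on $\{k_j=k\}$, the increment $Y_j-Y_{j-1}$ has law $\pi_k$. If in addition $A_{j-1}$ holds and $Y_{j-1}=z$, then for every $z'\ge1$ the conditional probability of $A_j\cap\{Y_j=z'\}$ equals
\begin{equation}\label{eq:kernel}
\pi_k(z'-z)-\pi_k(z'+z+1).
\end{equation}
Moreover, the characteristic function of $\pi_k$ satisfies
\begin{equation}\label{eq:fourier}
0\le\widehat\pi_k(\theta)\le\Big(1+\frac{k-1}2\sin^2\frac\theta2\Big)^{-1}.
\end{equation}
\end{lem}

\begin{proof}
Let $\zeta=(1-\sqrt{1-4t^2})/(2t)$. The generating function, by length, of the $\pm1$ paths with displacement $x$ is $\zeta^{|x|}/\sqrt{1-4t^2}$. We have $\zeta^{-1}+\zeta=1/t$ and $\zeta^{-1}-\zeta=\sqrt{1-4t^2}/t$, and therefore
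\begin{equation}\label{eq:gf}
\frac{1-\zeta^2}{1-4t^2}=\frac{\zeta}{t\sqrt{1-4t^2}} .
\end{equation}
Define
\[
c_k(x)=[t^{2k-2}]\,\frac{\zeta^{2|x|}}{1-4t^2}.
\]
The series~\eqref{eq:gf} has non-negative coefficients, so $c_k$ is non-increasing on $\Z_{\ge0}$.

We count the marked contours with $Y_j-Y_{j-1}=x$. If the marked step is not the last one, the contour consists of a path with displacement $x+1$, the marked down-step, a path with displacement $1-x$, and the last down-step. The two paths have total length $2k-2$, so the number of such contours is
\[
[t^{2k-2}]\,\frac{\zeta^{|x+1|+|x-1|}}{1-4t^2}.
\]
For $x\ne0$ this is $c_k(x)$. For $x=0$ we must add the contours whose last step is marked. These are paths of length $2k-1$ with displacement $1$, counted by the coefficient of $t^{2k-2}$ in~\eqref{eq:gf}, and the total is again $c_k(0)$. Thus the increment has the law $\pi_k$ proportional to $c_k$.

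Now let $z,z'\ge1$. The arc misses the last child exactly when the marked step is not the last one and both paths, from $z$ to $z'+1$ and from $z'$ to $z+1$, visit $0$. Reflecting each path after its first visit to $0$ turns it into an unconstrained path with displacement $-(z+z'+1)$. So there are $c_k(z+z'+1)$ such contours, which proves~\eqref{eq:kernel}.

Finally put $p=\sin^2(\theta/2)$. Summing a two-sided geometric series gives
\[
\sum_{x\in\Z}\zeta^{2|x|}\mathrm e^{\mathrm ix\theta}=\frac{\zeta^{-2}-\zeta^2}{\zeta^{-2}+\zeta^2-2\cos\theta}=\frac{\sqrt{1-4t^2}}{1-4t^2(1-p)} .
\]
Hence $\widehat\pi_k(\theta)$ is an average of the numbers $(1-p)^i$, $0\le i<k$, with weights proportional to $4^i\binom{2(k-1-i)}{k-1-i}$. These weights increase with $i$, so
\[
0\le\widehat\pi_k(\theta)\le\frac1k\sum_{i<k}(1-p)^i .
\]
The right side is at most $(1+(k-1)p/2)^{-1}$ as soon as
\[
g(p):=(1-p)^k\big(2+(k-1)p\big)-2+(k+1)p\ge0 .
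\]
This holds because $g(0)=0$ and $g'(p)=(k+1)\big[1-(1-p)^{k-1}(1+(k-1)p)\big]\ge0$.
\end{proof}

\subsection{Climbing the spine}

\begin{lem}\label{lem:survival}
Given $\mathcal K$, the process $\big((Y_j+\frac12)\1_{A_j}\big)_{0\le j\le J}$ is a supermartingale, and for $j\le J$,
\[
\P(A_j\mid\mathcal K)\le\frac{2y+1}{\sqrt{1+S_j/2}} .
\]
\end{lem}

\begin{proof}
For a symmetric law $\pi$ write $Q_\pi(z,z')=\pi(z'-z)-\pi(z'+z+1)$. The kernels $Q_{\pi_k}$ are non-negative on $\Z_{\ge0}^2$, and by~\eqref{eq:kernel} they dominate the transitions of $Y$ killed when $A_j$ fails. If a function $f$ satisfies $f(-1-z)=-f(z)$, then
\[
\sum_{z'\ge0}Q_\pi(z,z')f(z')=\sum_{z'\in\Z}\pi(z'-z)f(z').
\]
The choice $f(z)=z+\frac12$ gives the first claim. The choice $f=Q_{\pi'}(\cdot,z'')$ gives $Q_\pi Q_{\pi'}=Q_{\pi*\pi'}$ on $\Z_{\ge0}$. With $\pi=\pi_{k_1}*\dots*\pi_{k_j}$, we get
\[
\P(A_j\mid\mathcal K)\le\sum_{z\ge0}Q_\pi(y,z)=\pi([-y,y])\le\frac{2y+1}{2\cdot\mathrm{pi}}\int_{\mathbb T}\widehat\pi(\theta)\,\mathrm d\theta ,
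\]
where $\mathbb T$ is the circle and $2\cdot\mathrm{pi}$ is its length. By~\eqref{eq:fourier}, $\widehat\pi(\theta)\le(1+\frac12S_j\sin^2(\theta/2))^{-1}$, and the mean of this function over the circle is $(1+S_j/2)^{-1/2}$.
\end{proof}

For an integer $s\ge1$, let $j_s$ be the first level with $S_j\ge s$, and $j_s=\infty$ if there is none. It is $\mathcal K$-measurable. Let $E_s$ be the event that $j_s<\infty$ and that one of the following occurs:
\begin{itemize}
\item $A_{j_s}$ holds;
\item $A_{j_s-1}$ holds, and the arc of level $j_s$ contains a node which is not within the first or the last $s$ steps of the contour.
\end{itemize}
Outside $E_s$, there is no slot beyond level $j_s$, there are fewer than $s$ slots before it, and at most $2s$ in it. Let also $O_L$ be the event that $\osc(v)\ge L$ for $v=U$ or for some slot $v$.

\begin{lem}\label{lem:slots}
For all integers $s,L\ge1$, we have $\P(E_s)\le Cy/\sqrt s$ and $\P(O_L)\le Cy/L$.
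\end{lem}

\begin{proof}
Condition on $\mathcal K$. The first case in the definition of $E_s$ has probability at most $Cy/\sqrt s$ by Lemma~\ref{lem:survival}. In the second case, the contour of level $j_s$ or its time reversal avoids the value $-Y_{j_s-1}$ for $s$ steps. By Lemma~\ref{lem:bridge}(ii) and the supermartingale property, this has probability at most
\[
\frac C{\sqrt s}\,\E\big[Y_{j_s-1}\1_{A_{j_s-1}}\mid\mathcal K\big]\le\frac{Cy}{\sqrt s}.
\]
This proves the first bound. Since $\Sigma\le3s$ outside $E_s$, it also gives $\P(\Sigma\ge t)\le Cy/\sqrt t$ for all $t\ge1$.

List the slots by increasing level, and by rank within a level. Whether a given node of level $j$ is among the first $L^2$ slots is determined by $\mathcal G_j$. So Lemma~\ref{lem:subtree} and a union bound give
\[
\P(O_L)\le\P(\Sigma>L^2)+\frac{2\kappa}{L^2}\big(1+\E[\Sigma\wedge L^2]\big)\le\frac{Cy}L .\qedhere
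\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:bubble}}\label{sec:proofprop}

\begin{proof}[Proof of~\eqref{eq:height}]
Here $y=1$. It suffices to show that, for every integer $L\ge1$, the cluster $\mathcal C$ contains a label larger than $3L$ with probability at most $C/L$. Put $s=L^2$. We discard the events $E_s$ and $O_L$, and the event that $Y_j>L$ for some $j$ such that $A_j$ holds. Each has probability at most $C/L$, by Lemma~\ref{lem:slots} and by the maximal inequality for the supermartingale of Lemma~\ref{lem:survival}.

Suppose that $\mathcal C$ still contains a label larger than $3L$. By Lemma~\ref{lem:cluster}, there is a level $j\le j_s\wedge J$ such that $A_{j-1}$ holds and whose arc contains a label larger than $2L$. Since $Y_{j-1}\le L$, we have $k_j\ge2$, and the contour of this level or its time reversal hits $L$ before $-Y_{j-1}$. By Lemma~\ref{lem:bridge}(iii), given $\mathcal K$ this has probability at most
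\[
\sum_{j\le j_s\wedge J}\frac CL\,\E\big[Y_{j-1}\1_{A_{j-1}}\mid\mathcal K\big]\min\Big(1,\frac{k_j-1}{L^2}\Big).
\]
The expectations are at most $3/2$. The minima add up to at most $2$, because the levels before $j_s$ satisfy $\sum(k_j-1)<L^2$. The sum is thus at most $C/L$.
\end{proof}

\begin{proof}[Proof of~\eqref{eq:diam}]
Let $s,L\ge1$ be integers and condition on $\mathcal K$. Consider the following three events:
\begin{itemize}
\item $|Y_j-y|\ge L$ for some $j<j_s$;
\item the contour of some level $j<j_s$ reaches $\pm L$ at one of its children;
\item the contour of level $j_s$ reaches $\pm L$ within its first or last $s$ steps.
\end{itemize}
Levels with $k_j=1$ contribute to neither of the first two. The increments of $Y$ are independent and centred, with variance at most $C(k_j-1)$. So Kolmogorov's inequality and Lemma~\ref{lem:bridge}(i) show that each event has probability at most $Cs/L^2$.

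Outside these events, $E_s$ and $O_L$, all the labels in the interval $I$ of Lemma~\ref{lem:cluster} are within $3L$ of $y$. By that lemma and (P1), the bubble then has diameter at most $12L+2$. Hence
\[
\P\big(\diam\Bub_h([U])>12L+2\big)\le C\Big(\frac y{\sqrt s}+\frac s{L^2}+\frac yL\Big).
\]
For $L\ge y$, the choice $s=\lceil(yL^2)^{2/3}\rceil$ makes this at most $C(y/L)^{2/3}$. For $L<y$ the same bound is trivial.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:boltz}}\label{sec:boltz}

The map $\Map_\infty$ is the local limit of pointed Boltzmann maps with $N$ edges~\cite{BS14}. Given their face degrees, these maps are uniform. The conditional probability of the event in~\eqref{eq:main} depends only on a ball of fixed radius, so the bound passes to $\Map_\infty$. Applying it with $n=2^j$ and $K=\varepsilon j^3$, the Borel--Cantelli lemma gives the almost sure statement.

It remains to prove the lower bound on the displacement. For these Boltzmann maps, $\mathcal T$ is a Bienaym\'e--Galton--Watson tree conditioned to have $N$ edges. Its offspring law $\mu$ has mean one, and $k\mu(k)=\P(\deg f_{\mathrm r}=2k)$. Conversely, every law $\mu$ with mean one and $\mu(0)>0$ arises from the critical weights $q_k=\mu(k)\mu(0)^{k-1}/\binom{2k-1}{k-1}$. Our assumption reads
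\[
\lambda(m):=\sum_{k>m}k\mu(k)=m^{-o(1)},
\]
and it holds for instance when $\mu(k)\sim c(k\log k)^{-2}$.

We use the local limit of $\mathcal T$ around a uniform node~\cite{Ald91,Stu19}. As $N\to\infty$, the sizes $k_1,k_2,\dots$ become i.i.d.\ with law $k\mu(k)$. The subtrees of $U$ and of the nodes hanging off the spine become independent $\mu$-trees, independent of the sizes, ranks and bridges of the levels.

Fix $\varepsilon\in(0,1)$. In what follows we let $N\to\infty$ first and then $r\to\infty$. Every edge meeting the ball of radius $r$ around $X_0$ has both ends in $\Bub_{r+2}(x_+)$. So it suffices to bound the size of the interval $I$ of Lemma~\ref{lem:cluster} for $h=r+2$. Take $s=\lceil r^{2+\varepsilon}\rceil$. By Lemma~\ref{lem:slots}, with high probability $I$ consists of at most $j_s$ ancestors and $3s+1$ subtrees. Also $j_s/s$ is tight, since $\P(k_1\ge2)>0$.

Put $m=\lceil s^{1+\varepsilon}\rceil$ and turn into leaves all the nodes of a $\mu$-tree that have more than $m$ children. The truncated tree has mean size $1/\lambda(m)$. It differs from the original tree with probability at most $\mu((m,\infty))/\lambda(m)\le1/m$. Thus $|I|\le s^{1+\varepsilon}$ with high probability.

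Given the map, the mean exit time from the ball is at most the effective resistance to its complement times the sum of its degrees. This is at most $2(r+1)$ times the number of edges meeting the ball. So with high probability the walk on $\Map_\infty$ leaves the ball within $r^{3+5\varepsilon}$ steps. Since $\varepsilon$ is arbitrary, the theorem follows. \qed

\section{The dual walk via reversibility}\label{sec:dual}

In an infinite, connected, locally finite graph, let $\overline B(x,R)$ be the \emph{hull} of the ball $B(x,R)$, that is, its union with the finite components of its complement.

\begin{lem}\label{lem:hull}
If $x'\in\overline B(x,R)$ and $x\in\overline B(x',R)$, then $x$ and $x'$ are at distance at most $2R$.
\end{lem}

\begin{proof}
Suppose that the two balls are disjoint. Being connected, $B(x',R)$ lies in a finite component of the complement of $B(x,R)$. The union of $B(x,R)$ with an infinite component of its complement is then an infinite connected set which contains $x$ and avoids $B(x',R)$. This contradicts $x\in\overline B(x',R)$.
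\end{proof}

The dual of $\Map_\infty$ is stationary and reversible under $X^\dag$, because it is a local limit of uniformly rooted maps; see~\cite[Chapter~7]{Cur23}.

\begin{proof}[Proof of Theorem~\ref{thm:dual} when $a>2$]
By~\cite[Corollary~3]{CM20}, restated as Eq.~(1) in~\cite{CM}, with probability tending to one as $R\to\infty$ the walk stays in $\overline B(X_0^\dag,R)$ up to time $R^{(a-1)/(a-2)}/\log R$. For $R=\lceil(n\log n)^{(a-2)/(a-1)}\rceil$ and large $n$, this time exceeds $n$. So $X_n^\dag\in\overline B(X_0^\dag,R)$ with high probability. By reversibility, also $X_0^\dag\in\overline B(X_n^\dag,R)$ with high probability, and Lemma~\ref{lem:hull} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dual} when $a<2$]
As in~\cite{CM}, we trap the walk behind a cut face of large degree. The new point is that such a face lies within distance $O(\log n)$ with probability $1-O(n^{-2})$. Constants may now depend on $\q$.

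Peel $\Map_\infty$ by dual layers. Let $P_i$ be the half-perimeter after $i$ steps, let $\theta_k$ be the time at which the $k$th layer is completed, and put $\mathcal P_k=P_{\theta_k}$. We use two known facts.
\begin{itemize}
\item The process $P$ is the Doob transform of a random walk, killed on $\Z_{\le0}$, by the function $h^\uparrow(p)=2p\,4^{-p}\binom{2p}p$; see~\cite{Cur23}. In particular $1/h^\uparrow(P_i)$ is a supermartingale.
\item Given the past at time $\theta_k$, the following scenario has probability at least $c>0$. A face of degree at least $4\mathcal P_k$ is discovered before $\theta_{k+1}$, and two of its edges are glued before $\theta_{k+2}$, so that this face separates the root from infinity. See~\cite[Section~5.2.1]{BC17} and the proof of~\cite[Proposition~2]{CM}.
\end{itemize}

Let $\sigma$ be the first time after $\theta_k$ at which $P\ge2\mathcal P_k$, or $\theta_{k+1}$ if that comes first. Put $Z=h^\uparrow(\mathcal P_k)/h^\uparrow(P_\sigma)$. Given the past, $\E Z\le1$. Since $h^\uparrow(p)/\sqrt p$ is increasing, $Z\le2^{-1/2}$ with probability at least $c$. Hence
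\[
\E\sqrt Z=\tfrac12\,\E\big[1+Z-(1-\sqrt Z)^2\big]\le1-c'
\]
for some $c'>0$. As $h^\uparrow(P_i)^{-1/2}$ is a supermartingale too, we obtain $\E[h^\uparrow(\mathcal P_k)^{-1/2}]\le(1-c')^{k-1}$. Since $h^\uparrow(p)\le2\sqrt p$, this gives
\[
\P(\mathcal P_k\le m)\le2m^{1/4}(1-c')^{k-1}.
\]

Take $m=n^{2/(a-3/2)}$ and $r=\lceil A\log n\rceil$ with $A$ large. With probability $1-O(n^{-2})$, we have $\mathcal P_k>m$ for all $k\in[r,2r]$, and the scenario occurs for at least one such $k$. A face of degree at least $m$ within distance $3r$ then separates the root from infinity. By stationarity and a union bound, with high probability the same is true from every $X_t^\dag$ with $t\le n$.

The walk visits a face of degree at least $m$ by time $n$ with probability at most
\[
(n+1)\,\P(\deg f_{\mathrm r}\ge m)=O(1/n).
\]
So with high probability its whole range up to time $n$ lies in $\overline B(X_t^\dag,3r)$ for every $t\le n$. Lemma~\ref{lem:hull} then gives $\max_{t\le n}\dgr^\dag(X_0^\dag,X_t^\dag)\le6r$.
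\end{proof}

\end{document}
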